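\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Computing the Tutte polynomial faster in polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund, Husfeldt, Kaski, and Koivisto computed the Tutte polynomial of an $n$-vertex graph in time $2^nn^{O(1)}$, in time $(2-\epsilon)^n$ if the degrees are bounded, and in time $3^nn^{O(1)}$ if only polynomial space is available.

We give two deterministic polynomial-space algorithms. One runs in time $\exp(o(n))$ on all graphs of average degree up to $2^{(\log n)^{1/13}}$. It builds on the interpolation method behind the recent refutation of the Exponential Time Hypothesis, which we prove in the form we need. The other runs in time $O(2.953^n)$ on arbitrary graphs and extends to a time--space tradeoff. It also lowers the polynomial-space bound for maximum cut from $O(1.994^n)$ to $O(1.953^n)$.
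\end{abstract}

\maketitle

\section{Introduction}

Counting the colourings of a map, finding the reliability of a network, and computing the partition function of a magnet were studied as separate problems before they were recognised as one. Each asks for values of the \emph{Tutte polynomial}
\[
T_G(x,y)=\sum_{F\subseteq E}(x-1)^{c(F)-c(E)}(y-1)^{c(F)+|F|-n}
\]
of an $n$-vertex graph $G=(V,E)$, where $c(F)$ counts the components of $(V,F)$.

Although the sum ranges over sets of edges, Bj\"orklund, Husfeldt, Kaski, and Koivisto \cite{BHKK} showed that it suffices to range over sets of vertices. Their main theorem computes $T_G$, up to polynomial factors, (a) in time and space $\sigma(G)$, the number of connected vertex sets; (b) in time $3^n$ and polynomial space; and (c) in time $3^{n-s}2^s$ and space $2^s$. The number $\sigma(G)$ can be exponential in $n$ already for cubic graphs, and the Exponential Time Hypothesis (ETH) suggested that exponential time was unavoidable.

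Subexponential algorithms for satisfiability have now been announced \cite{Ant,OAI}. They do not directly give one for $T_G$, even on cubic graphs, because the obvious encoding of $c(F)$ uses $\Theta(n\log n)$ Boolean variables. In this paper we overcome that obstacle, for graphs considerably denser than cubic ones, and we improve (b) and (c) for all graphs.

\subsection{Result and consequences}

Our algorithms are deterministic and output all coefficients of $T_G$. Put $\gamma=108^{1/7}<1.9521$.

\begin{Thm}\label{thm:main}
For a graph $G$ with $n$ vertices, $T_G$ can be computed
\begin{enumerate}
\item[(a)] in polynomial space and time
\[
\exp\biggl(O\biggl(\frac{n\,(\log d)^{6/7}(\log\log n)^3}{(\log n)^{1/14}}\biggr)\biggr),
\]
where $d\geq2$ is any upper bound on the average degree;
\item[(b)] in polynomial space and time $(1+\gamma)^nn^{O(1)}=O(2.953^n)$; and
\item[(c)] in space $2^sn^{O(1)}$ and time $(1+\gamma)^{n-s}2^sn^{O(1)}$, for each $s=0,1,\ldots,n$.
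\end{enumerate}
\end{Thm}

For maximum degree $\Delta$, the bound in \cite{BHKK} is $(2^{\Delta+1}-1)^{n/(\Delta+1)}n^{O(1)}$, with exponential space. Part (a) makes the time subexponential and the space polynomial, on a much larger class.

\begin{Cor}\label{cor:sparse}
The Tutte polynomial of a graph with at most $n\,2^{(\log n)^{1/13}}$ edges can be computed in time $\exp(o(n))$ and polynomial space.
\end{Cor}

The class includes all graphs of polylogarithmic average degree. The corollary covers the chromatic, flow, and reliability polynomials of these graphs, and their numbers of forests and acyclic orientations.

The subroutine behind (b) and (c) has a consequence of its own.

\begin{Cor}\label{cor:cut}
The number of cuts of each size in an $n$-vertex graph, and hence the Ising partition function and the size of a maximum cut, can be computed in time $\gamma^nn^{O(1)}$ and polynomial space.
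\end{Cor}

One case is not improved. For dense graphs and unrestricted space, we do not beat the time $2^nn^{O(1)}$.

\subsection{Overview of techniques}

Like \cite{BHKK}, we work with the Potts model. Inclusion--exclusion reduces it to one two-state sum for each induced subgraph, and (b) and (c) come from evaluating these sums faster (\S\ref{sec:dense}). We divide the vertices into three groups, as Williams \cite{Wil} does, but multiply no matrices. The fields that two groups exert on the third define a line with three special points, each of which depends on only one of the two groups. Interpolation from these points needs derivatives in only a third of the variables. The saving then comes from the scarcity of low-degree monomials, as in the cap set bound \cite{CLP,EG}.

For (a) we treat large and small components separately (\S\ref{sec:sparse}). Large components are few, so a Potts model with few colours accounts for them. We rewrite its energy so that each vertex occurs in few summands, even if its degree is much larger. Each small component is weighed as a whole, and the difficulty is to check that these components are disjoint. We describe each by a walk and halve the walks repeatedly, which takes $O(n\log d\log\log n)$ bits in all.

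Both steps use a separation lemma (Lemma~\ref{lem:sep}). The method of that lemma is due to OpenAI \cite{OAI}, and we follow the outline of it given by Chen, Mao, and Zhang \cite[\S2.3]{CMZ}. Its use of a low-degree approximation to parity resembles the nonrigidity argument of Alman and Williams \cite{AW}. We need a version in which the variables are not summed out, so we give a full proof in Appendix~\ref{app:proofs}. In particular, our results do not assume the correctness of \cite{Ant,OAI}. Encoding sets by their ranks after guessing their sizes is a device we take from Koana, Kumabe, and Nederlof \cite{KKN}.

\subsection{Conventions}

Graphs may have parallel edges, and the number of edges is $m=n^{O(1)}$, as in \cite{BHKK}. A loop multiplies $T_G$ by $y$, so we assume there are none. We write $e(X)$ for the number of edges inside $X\subseteq V$, and $e(v,X)$ for the number of edges between $v$ and $X$. For an integer $k$ we put $[k]=\{1,\ldots,k\}$; for a proposition, brackets denote its truth value. The base of $\log$ is $2$. Arithmetic takes place in a prime field $\F$ whose order is a sufficiently large polynomial in $n$. To \emph{guess} an object means to sum over all its possible values, one at a time.

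\section{Prior work: Algorithms for the Tutte polynomial}

Work up to 2008 is surveyed in \cite{BHKK}. We concentrate on the results closest to ours.

\subsection{Arbitrary graphs}

We know of no algorithm for $T_G$ that improves the base $2$ of \cite{BHKK}. Bj\"orklund and Kaski extended the method to certain linear matroids \cite{BK21}. They also gave a distributed version with total time $2^{(\omega+1)n/3+o(n)}$ and space about $2^{2n/3}$, where $\omega$ is the exponent of matrix multiplication \cite{BK16}. With that much space their algorithm is faster than Theorem~\ref{thm:main}(c), whose interest lies in small $s$.

\subsection{Regions of the Tutte plane}

\begin{description}
\item[Ising model] Williams's algorithm \cite{Wil} takes time $2^{\omega n/3+o(n)}$ and exponential space. Jabal Ameli, Mohrin, and Nederlof \cite{AMN} recently counted $6$-cliques in $N$-vertex graphs in time $O(N^{5.97})$ and logarithmic space. They deduced a polynomial-space algorithm for maximum cut with running time $O(1.994^n)$. Inserting their clique counter into \eqref{eq:ie} below gives $O(2.994^n)$ for the Tutte polynomial. We regard this, rather than $3^n$, as the bound that Theorem~\ref{thm:main}(b) has to beat.
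\item[Colouring] The chromatic number can be found in time $O(2.2341^n)$ and polynomial space \cite{Gas}. The algorithm counts independent sets by branching, and so it is specific to proper colourings. For a fixed number of colours, the new satisfiability algorithms give subexponential time \cite{KPSXZ}.
\end{description}

\subsection{Restricted graph classes}

Subexponential algorithms for the whole polynomial are known for planar graphs \cite{SIT} and for graphs of bounded clique-width \cite{GHN}. Both rely on decompositions that sparse expanders lack.

\subsection{Computational complexity}

Under the counting version of ETH, evaluating $T_G$ takes exponential time at every \#P-hard rational point \cite{BDR,DHMTW}. The algorithms of \cite{Ant,OAI} refute this hypothesis. They solve sparse constraint systems on $N$ Boolean variables in time $\exp(O(N/\sqrt{\log N}))$. On graphs with $O(n)$ edges, this handles each hyperbola $(x-1)(y-1)=q$ with $q$ a fixed positive integer. Interpolating $T_G$, however, needs $q$ as large as $n$, and then the direct encoding has $N=\Omega(n\log n)$.

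Subexponential algorithms have since been found for Hamiltonicity \cite{KKN} and for covering by small sets \cite{CMZ,KKN}. Their sparsification steps preserve one solution and not the number of solutions. To our knowledge, Corollary~\ref{cor:sparse} is new even for cubic graphs.

\section{The Tutte polynomial via two-state sums}\label{sec:dense}

\subsection{The Fortuin--Kasteleyn identity}

Let
\[
Z_G(q,w)=\sum_{F\subseteq E}q^{c(F)}(w-1)^{|F|},
\]
so that $T_G(x,y)=(x-1)^{-c(E)}(y-1)^{-n}Z_G((x-1)(y-1),y)$. The coefficients of $Z_G$ are integers of absolute value at most $3^m$. By interpolation and Chinese remaindering, it therefore suffices to evaluate $Z_G(q,w)$ in polynomially many fields $\F$, for $q\in[n+1]$ and $w\in\{1^2,2^2,\ldots,(m+1)^2\}$. Thus we may assume that $w$ is nonzero and has a known square root.

For positive integers $q$, Fortuin and Kasteleyn \cite{FK} showed that
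\begin{equation}\label{eq:fk}
Z_G(q,w)=\sum_{s:V\to[q]}w^{\,e(s^{-1}(1))+\cdots+e(s^{-1}(q))}.
\end{equation}
Sets partition $V$ exactly when they cover $V$ and their sizes sum to $n$. Hence, as in \cite{BHKK}, inclusion--exclusion shows that $Z_G(q,w)$ is the coefficient of $z^n$ in
\begin{equation}\label{eq:ie}
\sum_{Y\subseteq V}(-1)^{n-|Y|}\biggl(\sum_{X\subseteq Y}z^{|X|}w^{e(X)}\biggr)^{q}.
\end{equation}
This coefficient can be interpolated from $qn+1$ values $z\in\F$. Our task is to speed up the inner sum.

\subsection{A three-point identity}

Let $k=3t$, and let $x,y\in\F^k$ have nonzero entries. For $i\in[k]$ put
\[
p_{1,i}=(1,y_i),\qquad p_{2,i}=(1,-y_i),\qquad p_{3,i}=(x_i,1).
\]
Let $g:(\F^2)^k\to\F$ be a multilinear form. For $j\in[3]$ and $J\subseteq[k]$, let $g_{j,J}$ be the value of $g$ when its $i$th argument is $(0,1)$ for $i\in J$ and $p_{j,i}$ for $i\notin J$. Note that $g_{1,J}$ and $g_{2,J}$ do not depend on $x$, and $g_{3,J}$ does not depend on $y$.

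\begin{Lem}[Three points]\label{lem:three}
There are scalars $c_{j,J}(x,y)$, independent of $g$ and each computable in polynomial time, such that
\[
g\bigl((1,x_1y_1^2),\ldots,(1,x_ky_k^2)\bigr)=\sum_{j=1}^3\sum_{|J|\leq t}c_{j,J}(x,y)\,g_{j,J}.
\]
\end{Lem}

\begin{proof}
Put $u_i=\frac12(1+x_iy_i)p_{1,i}$ and $v_i=\frac12(1-x_iy_i)p_{2,i}$. Then
\[
u_i+v_i=(1,x_iy_i^2),\qquad u_i-v_i=y_i\,p_{3,i}.
\]
Let $b_i(T)=(1+T)u_i+(1-2T)v_i$ and $\psi(T)=g(b_1(T),\ldots,b_k(T))$. The value we want is $\psi(0)$. Let $(T_1,T_2,T_3)=(\frac12,-1,2)$. Since $\deg\psi\leq3t$, Hermite interpolation expresses $\psi(0)$ as a fixed linear combination of the coefficients of $\epsilon^0,\ldots,\epsilon^t$ in the three polynomials $\psi(T_j+\epsilon)$.

The vector $b_i(T_j)$ is a multiple of $p_{j,i}$, and $p_{j,i}$ and $(0,1)$ form a basis of $\F^2$. So we can compute scalars with
\[
b_i(T_j+\epsilon)=(\alpha_{j,i}+\epsilon\alpha'_{j,i})\,p_{j,i}+\epsilon\alpha''_{j,i}\,(0,1).
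\]
By multilinearity,
\[
\psi(T_j+\epsilon)=\sum_{J\subseteq[k]}g_{j,J}\,\epsilon^{|J|}\prod_{i\in J}\alpha''_{j,i}\prod_{i\notin J}(\alpha_{j,i}+\epsilon\alpha'_{j,i}).
\]
Only sets with $|J|\leq t$ contribute to the required coefficients. The contribution of each is found by multiplying $k$ linear polynomials.
\end{proof}

\subsection{The polynomial-space algorithm}

\begin{Lem}\label{lem:two}
Given $z_v\in\F$ for $v\in V$, let $f(X)=w^{e(X)}\prod_{v\in X}z_v$. Then $\sum_{X\subseteq V}f(X)$ can be computed in time $\gamma^nn^{O(1)}$ and polynomial space.
\end{Lem}

\begin{proof}
Add at most six isolated vertices with $z_v=0$ so that $n=7t$. Partition $V$ into sets $A_1,A_2$ of size $2t$ and a set $A_3=[3t]$. Define
\[
g\bigl((b_{i,0},b_{i,1})_{i\in A_3}\bigr)=\sum_{X_3\subseteq A_3}f(X_3)\prod_{i\in A_3\setminus X_3}b_{i,0}\prod_{i\in X_3}b_{i,1}.
\]
For $X_1\subseteq A_1$ and $X_2\subseteq A_2$ put $x_i=w^{e(i,X_1)}$ and $y_i=(\sqrt w\,)^{e(i,X_2)}$. Then
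\[
\sum_{X\subseteq V}f(X)=\sum_{X_1,X_2}f(X_1\cup X_2)\,g\bigl((1,x_iy_i^2)_{i\in A_3}\bigr).
\]
Substituting Lemma~\ref{lem:three} and reordering the sums gives the following algorithm.

\medskip\noindent{\bf Algorithm T.} (\emph{Two-state sum.}) Start with a total of $0$.
\begin{itemize}
\item[{\bf T1:}] For each $j\in\{1,2\}$, $X_2\subseteq A_2$, and $J\subseteq A_3$ with $|J|\leq t$, add
\[
g_{j,J}\cdot\sum_{X_1\subseteq A_1}f(X_1\cup X_2)\,c_{j,J}(x,y).
\]
[[ The first factor does not depend on $X_1$. ]]
\item[{\bf T2:}] For each $X_1\subseteq A_1$ and $J\subseteq A_3$ with $|J|\leq t$, add
\[
g_{3,J}\cdot\sum_{X_2\subseteq A_2}f(X_1\cup X_2)\,c_{3,J}(x,y).
\]
[[ The first factor does not depend on $X_2$. ]]
\end{itemize}

Every factor is computed by direct summation, in polynomial space. Only the $2^{3t-|J|}$ sets $X_3\supseteq J$ contribute to $g_{j,J}$. Up to a polynomial factor, the time is therefore
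\[
4^t\sum_{|J|\leq t}\bigl(2^{3t-|J|}+4^t\bigr)\leq2\cdot4^t\sum_{J\subseteq A_3}2^{3t-|J|}=2\cdot108^t.\qedhere
\]
\end{proof}

Applying Lemma~\ref{lem:two} to each $G[Y]$ evaluates \eqref{eq:ie} in time $\sum_Y\gamma^{|Y|}n^{O(1)}=(1+\gamma)^nn^{O(1)}$. Theorem~\ref{thm:main}(b) follows; part (c) is proved in Appendix~\ref{app:trade}. For Corollary~\ref{cor:cut}, note that $X$ cuts $\sum_{v\in X}\deg v-2e(X)$ edges. So we can evaluate the generating polynomial of the cuts at any $u\neq0$ by taking $w=u^{-2}$ and $z_v=u^{\deg v}$, and then interpolate.

\section{A subexponential algorithm for sparse graphs}\label{sec:sparse}

\subsection{Swaps and split functions}\label{sec:swaps}

Let $r\geq2$ be a power of two, let $Q\geq2$, and put $L=r^Q$. A \emph{label} is an element of $[r]^Q$. The two lemmas of this subsection are proved in Appendix~\ref{app:proofs}.

\begin{Lem}[Layout]\label{lem:layout}
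Consider a loopless directed multigraph with $P$ arcs in which every vertex meets at least one and at most $P/L^5$ arcs. In time $P^{O(1)}$ we can label its vertices so that, for all labels $a$ and $b$, at most $M=\lfloor2P/L^2\rfloor$ arcs have tail label $a$ and head label $b$.
\end{Lem}

In our applications, $N$ of the vertices, the \emph{senders}, have exactly $P/N$ outgoing arcs each. At most $LM\leq2P/L$ arcs have a given tail label, so at most $2N/L$ senders share a label. Let $V_{t,g}$ be the set of senders whose label has $t$th coordinate $g$. For each $t\in[Q]$ these $r$ sets partition the senders, and
\begin{equation}\label{eq:balance}
|V_{t,g}|\leq2N/r.
\end{equation}

A \emph{port} is a triple $(a,b,\mu)$ of two labels and an index $\mu\in[M]$. There are at most $2P$ ports. Give each arc its own port, with $a$ its tail label and $b$ its head label. On vectors indexed by ports, let $S_t$ be the permutation matrix that exchanges $a_t$ and $b_t$. The matrices $S_1,\ldots,S_Q$ are commuting involutions. Call a matrix \emph{$t$-local} if it is a linear combination of products $\prod_{u\in A}S_u$ with $t\in A\subseteq[Q]$. Directly from the definition:
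\begin{itemize}
\item[($*$)] If $B$ is $t$-local, then the entry of $By$ at $(a,b,\mu)$ depends only on entries of $y$ at ports $(a',b',\mu)$ with $a'_t=b_t$.
\end{itemize}

The space $\F^{[r]\times[r]}$ has an orthogonal basis consisting of the symmetric vectors $\mathbf e_{ii}$ and $\mathbf e_{ij}+\mathbf e_{ji}$ and the antisymmetric vectors $\mathbf e_{ij}-\mathbf e_{ji}$, where $i<j$. A \emph{mode} is a tensor product of $Q$ such vectors and a unit vector of $\F^M$. Its \emph{weight} is the number of antisymmetric factors. The modes form an orthogonal basis of the vectors indexed by ports. Each has at most $2^Q$ nonzero entries, all $\pm1$, and its inner product with itself is a power of two.

For a mode $v$, the \emph{$(t,g)$-share} of $\ip vy$ is the part of this sum over the ports with $a_t=g$. For fixed $v$ and $t$, at most two values of $a_t$ occur in the support of $v$, so all but two shares vanish identically. If $y$ has entries $0$ and $1$, each share is an integer of absolute value at most $2^Q$.

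\begin{Def}
A function of $N$ variables is \emph{$r$-split} if the variables can be partitioned into $r$ sets of size at most $2N/r$ so that the function is a product of $r$ \emph{parts}, each depending on one of the sets.
\end{Def}

\begin{Lem}[Separation; after \cite{OAI}]\label{lem:sep}
Let $\Phi=\prod_j\varphi_j$ be an $\F$-valued function of $N$ variables, each ranging over $\{0,1\}^\beta$. Suppose that each variable occurs in at most $D$ factors, that each factor has at most $\nu$ variables, where $1\leq\nu\leq N/L^5$, and that $|\F|>3Q\beta DN$. Then $\Phi$ is a sum of
\[
\exp\bigl(O\bigl(\beta DN(\log Q)^{3/2}/\sqrt Q\,\bigr)\bigr)
\]
$r$-split functions. Their descriptions can be listed in polynomial space and polynomial time per function. Any part can be evaluated at a given point in polynomial space, using $2^{\beta\nu}(\beta DN)^{O(1)}$ field operations and evaluations of factors.
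\end{Lem}

Factors without variables are constants, and we multiply them out before applying the lemma.

\subsection{Large and small components}

We first bound the number of neighbours. Assume that $d$ is an integer. Replace each vertex with $k>d$ neighbours by $\lceil k/d\rceil$ copies, each inheriting the edges to at most $d$ of the neighbours. Join consecutive copies by a bundle of $m+1$ parallel edges. The new graph $G'$ has at most $2n$ vertices, each with at most $\Delta=d+2$ neighbours.

Suppose $j$ bundles were added. A colouring of $G'$ has at least $(m+1)j$ monochromatic edges exactly when all bundles are monochromatic. By \eqref{eq:fk}, the terms of $Z_{G'}$ of degree at least $(m+1)j$ in $w$ therefore sum to $w^{(m+1)j}Z_G$. So we may replace $G$ by $G'$. Put
\[
\lambda=\log(2\Delta+2),\qquad\kappa=\bigl\lceil(\lambda^2\log n)^{1/7}\bigr\rceil,\qquad K=2^\kappa.
\]
We assume that $n$ is large. We also assume $\lambda\leq(\log n)^{1/12}$, since otherwise Theorem~\ref{thm:main}(a) follows from (b). Then
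\[
(\log n)^{1/7}\leq\kappa\leq\lceil(\log n)^{1/6}\rceil\qquad\text{and}\qquad\Delta\leq K.
\]
In particular, $K=n^{o(1)}$, and $K$ exceeds every fixed power of $\log n$.

Fix $q$ and $w$. For nonempty $B\subseteq V$, let $C(B)$ be the sum of $(w-1)^{|F|}$ over the connected spanning subgraphs $(B,F)$ of $G[B]$. This is the linear coefficient of $Z_{G[B]}(\cdot,w)$, so \eqref{eq:ie} computes it in time $3^{|B|}n^{O(1)}$ and polynomial space. Call $B$ \emph{small} if $|B|\leq n/K$, and \emph{large} otherwise. Summing over the partitions $\pi$ of $V$, define
\[
\widehat Z(p)=\sum_\pi\ \prod_{\text{large }B\in\pi}p\,C(B)\prod_{\text{small }B\in\pi}q\,C(B).
\]
Grouping edge sets by their components shows that $\widehat Z(q)=Z_G(q,w)$. The polynomial $\widehat Z$ has degree less than $K$, so it suffices to evaluate it at each $p\in[K]$.

A \emph{packing} is a family of pairwise disjoint small connected sets. Put $\rho(B)=(q-p)C(B)$. Write $q=p+(q-p)$ in the factor of each small set and expand. The sets that receive $q-p$ form a packing, and the others form an arbitrary partition of the remaining vertices. Thus
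\begin{equation}\label{eq:packing}
\widehat Z(p)=\sum_{\text{packings }\pi}Z_{G[V\setminus\bigcup\pi]}(p,w)\prod_{B\in\pi}\rho(B).
\end{equation}
We split the first factor and then sum over the packings. Call a function \emph{cheap} if it can be evaluated in time $\exp(O(n\log n/K))$ and polynomial space.

\subsection{Splitting the Potts model}

\begin{Lem}\label{lem:potts}
Let $p\in[K]$. As a function of the $n$ indicator bits of $U\subseteq V$, the value $Z_{G[U]}(p,w)$ is a sum of
\[
\exp\bigl(O\bigl(n\kappa^3(\log\log n)^{3/2}/\sqrt{\log n}\,\bigr)\bigr)
\]
$K$-split functions with cheap parts. They can be listed in polynomial space and polynomial time per function.
\end{Lem}

\begin{proof}
For $s:V\to\{0,1,\ldots,p\}$ let $H(s)=\sum_{c=1}^pe(s^{-1}(c))$. By \eqref{eq:fk}, $Z_{G[U]}(p,w)$ is the sum of $w^{H(s)}$ over all $s$ with support $U$. Summing a $K$-split function of $s$ in this way, part by part, gives a $K$-split function of $U$. Each part is summed over at most $K^{2n/K}$ colourings, so cheap parts stay cheap. It therefore suffices to split $w^{H(s)}$.

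For each pair of adjacent vertices introduce one arc, weighted by the number of edges between them. Add arcs of weight $0$, each with a new head, until every vertex of $G$ has $\Delta$ outgoing arcs. Apply Lemma~\ref{lem:layout} with
\[
P=\Delta n,\qquad Q=4\kappa,\qquad r=2^{\lfloor\log n/(24\kappa)\rfloor}.
\]
This is allowed, since $L\leq n^{1/6}$ and every vertex meets at most $2\Delta$ arcs.

For $c\in[p]$ define integer vectors $y^c$ and $z^c$ indexed by ports. At the port of an arc from $u$ to $u'$, the entry of $y^c$ is $[s(u)=c]$, and the entry of $z^c$ is $[s(u')=c]$ times the weight of the arc. Both vanish at unused ports, and $z^c$ vanishes at the added arcs. Then $H(s)=\sum_c\ip{z^c}{y^c}$.

The matrix $B_t=S_t\prod_{u<t}(I-S_u)$ is $t$-local. Telescoping gives
\[
I=\sum_{t=1}^QB_t+\prod_{t=1}^Q(I-S_t)=\sum_{t=1}^QB_t+\sum_vvv^{\mathsf T},
\]
where $v$ ranges over the modes of weight $Q$. There are $\binom r2^QM\leq2P/2^Q=2\Delta n/K^4$ of these. Hence
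\begin{equation}\label{eq:energy}
H(s)=\sum_{t=1}^Q\sum_c\ip{z^c}{B_ty^c}+\sum_{v,c}\ip v{y^c}\ip v{z^c}.
\end{equation}
In the $t$th summand of the first sum, group the ports $(a,b,\mu)$ by $g=b_t$. By ($*$), each group depends only on the restriction of $s$ to $V_{t,g}$.

For the second sum, guess the $(1,g)$-shares of all the $\ip v{y^c}$. These are at most $4n/K^2$ integers of absolute value at most $K^4$, so there are $\exp(O(n/K))$ guesses. The correctness of a $(1,g)$-share depends only on the restriction of $s$ to $V_{1,g}$. With the guessed values substituted for $\ip v{y^c}$, the second sum in \eqref{eq:energy} becomes a sum of functions of single vertices. Since $w\neq0$, negative exponents do no harm, and we obtain
\[
w^{H(s)}=\sum_{\text{guesses}}\ \prod_{t=1}^Q\prod_{g=1}^r\varphi_{t,g}\bigl(s|_{V_{t,g}}\bigr)
\]
with factors computable in polynomial time. The factors with $t=1$ absorb the tests of the guess and the functions of single vertices.

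Each vertex occurs in $D=4\kappa$ factors, and each factor has at most $2n/r$ vertices by \eqref{eq:balance}. Encode a colour in $\beta=\kappa+1$ bits, reading unused codes as $0$. For each guess, apply Lemma~\ref{lem:sep} with $K$ in place of $r$ and with
\[
Q'=\lfloor(\log r-1)/(5\kappa)\rfloor=\Theta(\log n/\kappa^2)
\]
in place of $Q$. Its hypothesis holds because $2n/r\leq n/K^{5Q'}$, and it gives the stated number of functions. Their parts are cheap because $r\geq K$.
\end{proof}

\subsection{Summing over packings}

\begin{Lem}\label{lem:pack}
Let $V_1,\ldots,V_K$ partition $V$ into sets of size at most $2n/K$, and let $F_h$ be a cheap function on the subsets of $V_h$. Then
\begin{equation}\label{eq:pack}
\sum_{\text{\rm packings }\pi}\ \prod_{B\in\pi}\rho(B)\prod_{h=1}^KF_h\bigl(V_h\setminus{\textstyle\bigcup\pi}\bigr)
\end{equation}
can be computed in time $\exp(O(n\lambda(\log\log n)^3/\sqrt\kappa\,))$ and polynomial space.
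\end{Lem}

\begin{proof}
We express \eqref{eq:pack} through sums over $O(n\lambda\log\log n)$ bits to which Lemma~\ref{lem:sep} applies.

\smallskip\emph{Words and tours.}
A \emph{word of level $i$} is a sequence of $2^i$ vertices, consecutive ones equal or adjacent, with a nonempty set of marked positions. There are at most $n2^{\lambda2^i}$ such words. The \emph{home} of a word is the index $h$ such that $V_h$ contains its first marked vertex. For $i>0$, its \emph{children} are those of its two halves that contain a mark.

For a connected set $B$, take the sequence of $2|B|-1$ vertices traversed by depth-first search of $G[B]$ from $\min B$, with neighbours tried in increasing order. Mark the first occurrence of each vertex, and repeat the last vertex, unmarked, until the length is a power of two. This word is the \emph{tour} of $B$. Its length is less than $4|B|$. The tour and its descendants are the \emph{pieces} of $B$. The pieces of any one level mark each vertex of $B$ exactly once. For a word $W$, put $\rho(W)=\rho(B)$ if $W$ is the tour of a small connected set $B$, and $\rho(W)=0$ otherwise.

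Let $\ell=\lceil2\log\log n\rceil$. Call $B$ \emph{long} if its tour has level greater than $\ell$. A packing has at most $4n/\log^2n$ long sets. Guess the set of pairs $(\min B,|B|)$ for its long sets; there are $\exp(O(n/\log n))$ possibilities. The sizes are at most $n/K$ and sum to at most $n$. So we can divide the pairs greedily into $K$ \emph{batches}, each of total size at most $2n/K$.

\smallskip\emph{Variables.}
A packing that agrees with the guess determines the following sets of words, for $g,h\in[K]$.
\begin{itemize}
\item For $0\leq i\leq\ell$, the set $Y_{i,h}$ consists of its tours of level $i$ with home $h$.
\item For $0\leq i<\ell$, the set $X_{i,g,h}$ consists of its pieces of level $i$ with home $h$ that are children of a piece with home $g$.
\item The set $X_{\ell,g,h}$ consists of the pieces of level $\ell$ with home $h$ of its long sets in batch $g$.
\end{itemize}
There are at most $4n/2^i$ pieces of level $i$. Since they mark disjoint sets of vertices, at most $2n/K$ of them have a given home, and these have at most $4n/K$ children. Likewise a batch has at most $2n/K$ pieces of level $\ell$. Guess the cardinalities of all the sets $X_{i,g,h}$ and $Y_{i,h}$, subject to these bounds. There are $(n+1)^{O(\ell K^2)}=\exp(n^{o(1)})$ possibilities.

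Each set lies in a known \emph{universe}. For $Y_{i,h}$ and $X_{\ell,g,h}$, take all words of the right level with home $h$. For $X_{i,g,h}$ with $i<\ell$, take only the words of level $i$ with home $h$ that are children of some word with home $g$. Put $\theta_i=2^{\lambda2^{i+1}}$. The sizes of the universes of level $i$ sum to at most $3n\theta_i$. For $i<\ell$ this holds because a word has one home and at most two children. For $i=\ell$ it holds because $K+1\leq2^{\lambda2^\ell}$.

Encode a $k$-element subset of a universe of size $u$ by its rank, using $\lceil\log\binom uk\rceil$ bits; discard the guess if $k>u$. For every $\theta\geq1$ we have $\binom uk\leq\theta^k(1+1/\theta)^u$. Taking $\theta=\theta_i$, the number of bits for level $i$ is at most
\[
\frac{4n}{2^i}\log\theta_i+3n\log\mathrm e+K^2+K=O(\lambda n).
\]
Add dummy bits, each forced to zero by a factor of its own, so that the total number of bits is $N=\Theta(\lambda n\ell)$.

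\smallskip\emph{Factors.}
Let $\mathcal S_{i,h}$ be the multiset union of $Y_{i,h}$ and $X_{i,1,h},\ldots,X_{i,K,h}$. Let $\Phi$ be the product of the dummy factors and the following ones, each defined to be zero if it reads an invalid rank.
\begin{itemize}
\item[{\bf P1:}] For each batch $g$, take the sum of $\prod_B\rho(B)$ over all families of disjoint long connected sets whose pairs $(\min B,|B|)$ are those of the batch and whose pieces of level $\ell$ are exactly the words in $\bigcup_hX_{\ell,g,h}$.
\item[{\bf P2:}] For each $i\in[\ell]$ and $g\in[K]$, take $\prod_{W\in Y_{i,g}}\rho(W)$ if the multiset of children of the words in $\mathcal S_{i,g}$ equals $\bigcup_hX_{i-1,g,h}$. Otherwise take $0$.
\item[{\bf P3:}] For each $h\in[K]$, regard $\mathcal S_{0,h}$ as a multiset of vertices. If it has no repetition, take $F_h(V_h\setminus\mathcal S_{0,h})\prod_{W\in Y_{0,h}}\rho(W)$. Otherwise take $0$.
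\end{itemize}

We claim that the sum of $\Phi$ over all $N$ bits is the part of \eqref{eq:pack} that agrees with the guesses. Expand the sums in P1. A nonzero term specifies a family $\pi$ of small connected sets, possibly with repetitions: those chosen in P1 and those whose tours lie in some $Y_{i,h}$. By P1, $\mathcal S_{\ell,h}$ is the multiset of pieces of $\pi$ of level $\ell$ with home $h$. By P2 and downward induction, the same holds at every lower level. At level $0$, P3 shows that no vertex lies in two members of $\pi$. So $\pi$ is a packing, and P1 and P2 force every $X_{i,g,h}$ to be the set that $\pi$ determines. Conversely, every packing that agrees with the guesses passes all the tests in exactly one term. The value of that term is its summand in \eqref{eq:pack}. This proves the claim.

\smallskip\emph{Running time.}
Each bit occurs in at most two factors. Each factor reads $O(K)$ sets containing $O(n/K)$ words in all, and each universe has size $\exp(O(\log^3n))$. So a factor reads $\nu=O(n\log^3n/K)\leq N/\sqrt K$ bits.

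The factors are cheap. Ranks can be decoded in quasipolynomial time and polynomial space by running through the words. In P1, the sum is empty if the words mark more than $2n/K$ vertices. Otherwise we try the at most $n^{2n/K}$ partitions of the marked vertices.

Apply Lemma~\ref{lem:sep} with $\beta=1$, $D=2$, $r=2^{\lceil\log\log n\rceil}$, and $Q=\lfloor\kappa/(10\log r)\rfloor$, so that $L^5\leq\sqrt K$. It writes $\Phi$ as a sum of
\[
\exp\bigl(O\bigl(N(\log\log n)^2/\sqrt\kappa\,\bigr)\bigr)
\]
$r$-split functions. We sum each of them part by part, in time $\exp(O(N/r+n\log^3n/K))$. This time and the number of guesses are both $\exp(O(N/\log n))$, which is within the stated bound. All sums are accumulated one term at a time, so the space is polynomial.
\end{proof}

Substitute Lemma~\ref{lem:potts} into \eqref{eq:packing}, and apply Lemma~\ref{lem:pack} to each term as it is listed. The space is polynomial, and the logarithm of the running time is
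\[
O\biggl(n(\log\log n)^3\Bigl(\frac{\kappa^3}{\sqrt{\log n}}+\frac\lambda{\sqrt\kappa}\Bigr)\biggr)
=O\biggl(\frac{n\lambda^{6/7}(\log\log n)^3}{(\log n)^{1/14}}\biggr).
\]
Since $\lambda=O(\log d)$, Theorem~\ref{thm:main}(a) follows. So does Corollary~\ref{cor:sparse}, because $\frac67\cdot\frac1{13}<\frac1{14}$.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:layout}}

Choose uniform, $4$-wise independent labels. For fixed $a$ and $b$, the number of arcs from label $a$ to label $b$ has mean $P/L^2$. Arcs without a common end contribute independent indicators, and an arc shares an end with at most $2P/L^5$ arcs, itself included. So the variance is at most $2P^2/L^7$. By Chebyshev's inequality, the number exceeds $2P/L^2$ with probability at most $2/L^3$. Since $L\geq4$, some labelling works for all $L^2$ pairs.

To find one, identify the at most $2P$ vertices with distinct elements of a field of order $2^j$, where $2P\leq2^j<4P$. Label each vertex by the first $\log L$ bits of the value there of a random polynomial of degree at most three. These labels are uniform and $4$-wise independent, and we can try all $O(P^4)$ polynomials.\qed

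\subsection{Proof of Lemma \ref{lem:sep}}

Add factors equal to $1$, each with a single variable, until every variable occurs in exactly $D$ factors. Draw an arc from each variable to each factor containing it. There are $P=DN$ arcs, and Lemma~\ref{lem:layout} applies because $\max(D,\nu)\leq P/L^5$. We use the notation of \S\ref{sec:swaps}, with the variables as senders.

For an assignment $x$, let $y(x)$ carry at the port of each arc the value of its tail, and zero at unused ports. Its entries lie in $\F^\beta$; matrices and inner products act on the $\beta$ coordinates separately. Replace each factor by its multilinear extension, and let it read its inputs from the ports of its incoming arcs. The product is a polynomial $\widetilde\Phi$ of degree at most $\beta P$, with $\Phi(x)=\widetilde\Phi(y(x))$.

\smallskip\emph{A curve of matrices.}
The weight of a random mode is binomially distributed, with $Q$ trials and success probability $(r-1)/(2r)$. Call a weight, and a mode of that weight, \emph{typical} if the weight is within $\sqrt{Q\ln Q}$ of the mean. By Hoeffding's inequality, at most a fraction $2/Q^2$ of the modes are atypical, that is, at most $4P/Q^2$ of them.

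Let $R=\lfloor2\sqrt{Q\ln Q}\rfloor$. Choose a polynomial $\chi$ of degree at most $R$ with $\chi(j)=(-1)^j$ for all typical weights $j$, and put
\[
B(T)=S_1\cdots S_Q\cdot\chi\biggl(\sum_{u=1}^Q\Bigl(1-\frac Tu\Bigr)\frac{I-S_u}2\biggr).
\]
For $t\in[Q]$ the matrix $B(t)$ is $t$-local, because the summand $u=t$ vanishes. A mode $v$ of weight $j$ satisfies $B(0)v=(-1)^j\chi(j)v$, which equals $v$ if $v$ is typical. So the vector
\[
\eta(x)=(I-B(0))\,y(x)
\]
is determined by the inner products $\ip v{y(x)}$ with the atypical modes.

\smallskip\emph{Interpolation.}
Let $k=\lfloor R\beta P/Q\rfloor$. Since $Q(k+1)>R\beta P$, a polynomial $\psi$ of degree at most $R\beta P$ is determined by its Taylor coefficients of order at most $k$ at the points $1,\ldots,Q$. Each Taylor coefficient at $t$ is in turn a linear combination of the values at $t,t+1,\ldots,t+R\beta P$. Hence we can compute constants $c_{t,\epsilon}$ such that, for every such $\psi$,
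\begin{equation}\label{eq:hermite}
\psi(0)=\sum_{t=1}^Q\ \sum_{\epsilon=0}^{R\beta P}c_{t,\epsilon}\,\psi(t+\epsilon),
\end{equation}
and the inner sum is a fixed linear combination of the Taylor coefficients of order at most $k$ at $t$.

Let $x'$ be a second copy of the $\beta N$ input bits, and let $\eta$ be any vector indexed by ports. Define
\begin{align*}
\Psi_t(x,x',\eta,\epsilon)&=\widetilde\Phi\bigl(B(t)y(x)+(B(t+\epsilon)-B(t))y(x')+\eta\bigr),\\
\Gamma_t(x,x',\eta)&=\sum_\epsilon c_{t,\epsilon}\Psi_t(x,x',\eta,\epsilon).
\end{align*}
Applying \eqref{eq:hermite} to $\psi(T)=\widetilde\Phi(B(T)y(x)+\eta(x))$ gives $\Phi(x)=\sum_t\Gamma_t(x,x,\eta(x))$.

As a polynomial in $\epsilon$, $\Psi_t$ has degree at most $R\beta P$, and every occurrence of a bit of $x'$ in it carries a factor $\epsilon$. So the coefficient of $\epsilon^i$ has degree at most $i$ in $x'$, and $\Gamma_t$ has degree at most $k$ in $x'$. For a set $A$ of bit positions, let $1_A$ be its indicator vector and $x^A$ the product of the corresponding bits of $x$. Moebius inversion in $x'$ gives
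\begin{equation}\label{eq:sep}
\Phi(x)=\sum_{t,\epsilon}\ \sum_{\substack{A'\subseteq A\\|A|\leq k}}(-1)^{|A\setminus A'|}c_{t,\epsilon}\,x^A\,\Psi_t(x,1_{A'},\eta(x),\epsilon).
\end{equation}

\smallskip\emph{Splitting.}
In each term of \eqref{eq:sep}, guess the $(t,g)$-shares of $\ip v{y(x)}$ for all atypical $v$. Multiply by the indicator that the guess is correct, and replace $\eta(x)$ by the constant vector that the guess determines.

The resulting function is a product over the sets $V_{t,1},\ldots,V_{t,r}$. Indeed, $x^A$ is such a product. So is the indicator, because a $(t,g)$-share depends only on $V_{t,g}$. In $\Psi_t$, the only remaining dependence on $x$ is through $B(t)y(x)$, so by ($*$) a factor with label $b$ depends only on $V_{t,b_t}$. By \eqref{eq:balance}, the function is $r$-split.

\smallskip\emph{Counting.}
For each $t$ there are at most $(2^{Q+1}+1)^{8\beta P/Q^2}=\exp(O(\beta P/Q))$ guesses. The number of pairs $(A',A)$ is
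\[
\sum_{i\leq k}2^i\binom{\beta N}i\leq Q^k(1+2/Q)^{\beta N}=\exp\bigl(O\bigl(\beta P(\log Q)^{3/2}/\sqrt Q\,\bigr)\bigr).
\]
The polynomially many pairs $(t,\epsilon)$ are absorbed in this bound, since $Q\leq\log N$.

A term is described by $t$, $\epsilon$, $A$, $A'$, and the guess, and these are listed by nested loops. All matrices have order at most $2P$. Finally, the multilinear extension of a factor is evaluated at any point by summing over its at most $2^{\beta\nu}$ Boolean inputs, in polynomial space.\qed

\section{A time--space tradeoff}\label{app:trade}

We insert Lemma~\ref{lem:two} into the split transform of \cite{BHKK}. Partition $V$ into $V_1$ and $V_2$ with $|V_2|=s$, and consider the sets $Y_1\subseteq V_1$ one at a time. For every $X_2\subseteq V_2$, compute and store
\[
h(X_2)=z^{|X_2|}w^{e(X_2)}\sum_{X_1\subseteq Y_1}w^{e(X_1)}\prod_{v\in X_1}z\,w^{e(v,X_2)}.
\]
By Lemma~\ref{lem:two}, the table takes time $\gamma^{|Y_1|}2^sn^{O(1)}$. The inner sum of \eqref{eq:ie} at $Y=Y_1\cup Y_2$ equals $\sum_{X_2\subseteq Y_2}h(X_2)$. The fast zeta transform computes these sums for all $Y_2\subseteq V_2$ with $O(s2^s)$ additions. We add their signed $q$th powers to the total and discard the table.

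The space is $2^sn^{O(1)}$, and the time is
\[
\sum_{Y_1\subseteq V_1}\gamma^{|Y_1|}2^sn^{O(1)}=(1+\gamma)^{n-s}2^sn^{O(1)},
\]
as claimed in Theorem~\ref{thm:main}(c).

\end{document}
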